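# Exponentially flat Chern bands in optical flux lattices of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical flux lattices produce Chern bands that resemble the lowest Landau level, but exact flatness requires an infinitely deep lattice. We consider any flux lattice with a non-degenerate lowest dressed state and one flux quantum per cell, including two-state lattices. We prove that at large but finite depth $V$, a state-independent potential reduces the width of the lowest band to at most $e^{-cV}$, while the gap remains of the order of the cyclotron energy. This is far below the tunnelling scale $e^{-c\sqrt V}$. We also show that no lattice of depth $V$ has a lowest band narrower than $e^{-CV^2}$.

## 1 Introduction

Narrow Chern bands are the starting point for preparing fractional quantum Hall states with neutral atoms. They also underlie Chern-number measurements with thermal gases, which need a temperature well above the bandwidth and well below the gap. Goldman, Cooper and Dalibard [1] reviewed how optical flux lattices [2–5] provide such bands. They noted that the bands disperse because the synthetic field and the scalar potential are non-uniform, and that suitable parameters make the dispersion small. The present work determines how small it can provably be made.

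Later studies rely on the Aharonov–Casher (AC) mechanism [6,7], in which a scalar potential compensates a non-uniform field [8]. Dark-state lattices approach this situation [9] and can realize it exactly in the adiabatic limit [10,11]. At finite depth $V$, non-adiabatic terms of order $1/V$ [12,13] restore a dispersion, which numerical optimization reduces to a small nonzero value [10,11].

The closest work is that of Sommer and Cooper [10], who proposed tuning successive Fourier shells of a scalar potential. Using ideal trial wave functions, they estimated the residual bandwidth by the form factor $e^{-G^2\ell^2/4}$ of the first untuned wave vector $G$, where $\ell$ is the magnetic length. They pointed out that this estimate is reliable only if the band is comparably close to ideal.

Here we prove this Gaussian law for the full multi-component Hamiltonian, with no ideality assumption, for all $G$ up to order $\sqrt V$. The bandwidth then becomes exponentially small in $V$ itself. By comparison, bands narrowed by tunnelling between deep wells have widths of order $e^{-c\sqrt V}$; see [14] for matrix potentials.

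The proof tunes a determinant at complex quasi-momentum. Complex quasi-momenta were used by Thomas to exclude exactly flat bands [15], and by Lee, Arovas and Thomale to optimize tight-binding bands [16]. The idea that each harmonic of a potential controls one region of the complex Fermi curve comes from the theory without magnetic field [17,18].

Section 2 defines the model and states the results. Section 3 constructs the determinant, and Section 4 uses it to prove them. Section 5 discusses their scope.

## 2 Flux lattices, the Aharonov–Casher band and the bandwidth

This Section fixes the notation, recalls the adiabatic limit, and gives our bounds at finite depth.

### 2.1 The model

We write $z=x+iy$ and $\partial=(\partial_x-i\partial_y)/2$. Lengths are scaled so that the lattice $\Gamma\subset\mathbb C$ has cell area $\pi$, which gives $\ell^2=1/2$. Energies are in units of $\hbar\omega_c=2\pi\hbar^2/(mA_{\rm cell})$. An atom with $N_s$ internal states has the Hamiltonian

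$$H=-\partial\bar\partial+V M(z)+U(z),\tag{1}$$

where $U$ is a periodic scalar potential. We make three assumptions on the coupling matrix $M$.

1. $M$ is smooth and Hermitian, and $M(z+a)=S_aM(z)S_a^\dagger$ for a unitary representation $S_a$ of $\Gamma$.
2. Its lowest eigenvalue $\epsilon(z)$ is simple and lies at least $g>0$ below the others.
3. The corresponding dressed state, with projector $\Pi(z)$, carries one flux quantum per cell.

These assumptions hold for the three-state square lattice of [1], and for the two-state lattices of [2,3] in a suitable cell.

We work in the space $\mathcal H$ of functions with $\psi(z+a)=S_a\psi(z)$, and scalar products are cell averages. The periodic plane waves are

$$e_\gamma(z)=e^{\gamma\bar z-\bar\gamma z},\qquad \gamma\in\Gamma,$$

with wave number $G=2|\gamma|$. For a periodic function we set $u_\gamma=\langle e_\gamma,u\rangle$ and $\|u\|_A=\sum_\gamma|u_\gamma|\ge\|u\|_\infty$.

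For $p,q\in\mathbb C$, define

$$H(p,q)=(\bar p-\partial)(\bar\partial+q)+VM+U,\qquad e_\gamma^{-1}H(p,q)e_\gamma=H(p+\gamma,q+\gamma).\tag{2}$$

The Bloch Hamiltonian is $H(q,q)$, with eigenvalues $E_1(q)\le E_2(q)\le\dots$. The difference $\eta=q-p$ measures the imaginary part of the quasi-momentum. The width of the lowest band is $W=\max E_1-\min E_1$.

### 2.2 Landau levels and the adiabatic limit

Let $\mathcal H_1=\Pi\mathcal H$, $\mathcal H_2=(1-\Pi)\mathcal H$ and $A_q=\Pi(\bar\partial+q)\Pi$. Since $(1-\Pi)\bar\partial\,\Pi$ is multiplication by $(\bar\partial\Pi)\Pi$, the choice

$$U=U_0+u,\qquad U_0=-V\epsilon-{\rm tr}\big[\Pi(\partial\Pi)(\bar\partial\Pi)\big]\tag{3}$$

gives $\Pi H(p,q)\Pi=L+u$, where $L=A_p^\dagger A_q$ is the AC Hamiltonian.

The commutator $[A_0,A_0^\dagger]$ is a function proportional to the synthetic field. Assumption 3 says that its average is $1$; the opposite sign is treated by a reflection. We can therefore find a smooth real periodic $\phi$ with $2\partial\bar\partial\phi=1-[A_0,A_0^\dagger]$. The operator $a=e^{-\phi}A_0e^{\phi}$ then obeys $[a,a^\dagger]=1$ and describes a uniform field.

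With one flux quantum, each Landau level contains one state, so $\mathcal H_1$ is a single Fock space. Let $\theta_0$ be its normalized vacuum, and put

$$\theta_q=e^{-qa^\dagger}\theta_0,\qquad v_q=e^{\phi-|q|^2/2}\theta_q,\qquad \rho=e^{2\phi}.$$

The vectors $v_q$ span $\ker A_q$ and form the AC band. They satisfy $\min\rho\le\|v_q\|^2\le\max\rho$. From $A_q^\dagger=e^{-\phi}(a+q)^\dagger e^{\phi}$, the gap above this band obeys

$$\Delta_0=\min_q\,\min{\rm spec}(A_qA_q^\dagger)\ \ge\ \min\rho/\max\rho .$$

Because $e_\gamma^{-1}ae_\gamma=a+\gamma$, we have $e_\gamma=\sigma_\gamma e^{\gamma a^\dagger-\bar\gamma a}$ on $\mathcal H_1$, with phases $\sigma_{-\gamma}=\bar\sigma_\gamma$. The usual coherent-state identities give

$$\langle\theta_p,\theta_q\rangle=e^{\bar pq},\qquad v_{q-\gamma}=\tau\,e_\gamma v_q,\qquad \tau=\bar\sigma_\gamma e^{(\gamma\bar q-\bar\gamma q)/2}.\tag{4}$$

They also give $e^{-|q|^2}\langle\theta_q,e_\gamma\theta_q\rangle=\sigma_\gamma e^{-|\gamma|^2/2}\,\overline{e_\gamma(q)}$. Averaging $q$ over a cell, we obtain

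$${\rm avg}_q\,|v_q(z)|^2=\rho(z).\tag{5}$$

### 2.3 The bandwidth at finite depth

**Theorem 1.** *Under assumptions 1–3, there are constants $\delta,C,V_0>0$ with the following property. Let $V\ge V_0$ and $1\le R\le\delta\sqrt V$. Let $u_>$ be any real periodic function with harmonics $|\gamma|>R$ and $\|u_>\|_A\le1/V$. Then there is a real trigonometric polynomial $u_<$, with harmonics $|\gamma|\le R$ and $\|u_<\|_A\le C/V$, such that for $U=U_0+u_>+u_<$ and all $q$,*

$$|E_1(q)|\le C\,\frac RV\,e^{-R^2/2},\qquad E_2(q)\ge\Delta_0-\frac CV .\tag{6}$$

*The projector on the lowest band is within $C/V$ of the projector on $v_q$. In particular, the band has the Chern number of the lowest Landau level.*

In terms of the cutoff wave number $G=2R$, the exponential in (6) is $e^{-G^2\ell^2/4}$, as anticipated in [10].

**Corollary.** *For large $V$, there is a real trigonometric polynomial $U$ with $O(V)$ harmonics for which the lowest band is a Chern band with gap at least $\Delta_0/2$ and width $W\le e^{-\delta^2V/2}$.*

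To see this, take $R=\delta\sqrt V$ and let $-u_>$ be the part of $U_0$ with $|\gamma|>R$. Smoothness gives $\|u_>\|_A=O(VR^{-5})$, which is below $1/V$ for large $V$.

The second result is a quantitative form of Thomas's theorem.

**Theorem 2.** *Let $\mathcal V$ be a Hermitian matrix potential with the periodicity of assumption 1 and $\|\mathcal V\|_\infty\le V$, where $V\ge1$. The lowest band of $-\partial\bar\partial+\mathcal V$ has width $W\ge e^{-CV^2}$, with $C$ independent of $\mathcal V$ and $V$.*

## 3 Bloch waves at complex quasi-momentum

We now reduce $H(p,q)$ to a scalar effective energy, and then make this function holomorphic.

Throughout this Section,

$$\mu=4\delta^2V\ge1,\qquad |\eta|<\sqrt\mu .$$

The number $\delta$ is small, and $V$ is large depending on $\delta$. Constants $C$ do not depend on $\delta$, $V$, $R$ or $\eta$. By (2), we may keep $q$ in a fixed cell.

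We write $\langle\eta\rangle=1+|\eta|$ and $\|\cdot\|_s$ for the Sobolev norm of order $s$. The space $\mathcal X$ consists of the $H^1$ functions in $\mathcal H_1$, with the norm $\|w\|_*^2=\|w\|_1^2+|\eta|^2\|w\|^2$.

For the singular values $s_j$ we use the standard inequalities for sums and products [19], notably $\|XY\|_{\rm tr}\le\sum_js_j(X)s_j(Y)$. We also use the fact that the $j$-th eigenvalue of $1-\partial\bar\partial$ is comparable to $j$.

### 3.1 Three inverse operators

The off-diagonal blocks $B=H_{21}$ and $B'=H_{12}$ come from the commutator of the kinetic energy with $\Pi$, which equals $(\bar p-\partial)(\bar\partial\Pi)-(\partial\Pi)(\bar\partial+q)$. Hence

$$\|Bw\|_s\le C\big(\|w\|_{s+1}+|\eta|\,\|w\|_s\big),\tag{7}$$

and the same holds for $B'$ and for both adjoints.

Let $\pi_q$ be the orthogonal projector on $v_q$, and let $A_q^+$ be the right inverse of $A_q$ with range orthogonal to $v_q$. Define

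$$Z=H_{22}^{-1},\qquad \mathcal G=(L+\mu)^{-1},\qquad \mathcal E=A_q^+Q,\qquad Q=(A_p^+)^\dagger .$$

Then $L\mathcal E=1-\pi_p$, $\mathcal EL=1-\pi_q$ and $\mathcal Ev_p=0$.

**Lemma 1.** *For complex $u$ with $\|u\|_\infty\le1$,*

$$\|Zf\|_2+\sqrt V\|Zf\|_1+V\|Zf\|\le C\|f\| .\tag{8}$$

*The operators $\mathcal G$ and $\mathcal G^\dagger$ obey (8) with $V$ replaced by $\mu$. The map $\mathcal E:L^2\to\mathcal X$ has singular values $s_j\le Cj^{-1/2}$. For integers $0\le s\le6$,*

$$\|\mathcal Ef\|_{s+1}\le C\|f\|_s,\qquad |\langle v_p,f\rangle|\le C\langle\eta\rangle^{-s}\|f\|_s,\tag{9}$$

*and, when $u=0$,*

$$\sqrt V\|Zf\|_{s+1}+V\|Zf\|_s\le C\|f\|_s.\tag{10}$$

*Proof.* For $w\in\mathcal H_2$,

$${\rm Re}\langle w,H_{22}w\rangle\ge\tfrac12\|(\bar\partial+q)w\|^2+\big(gV-\tfrac12|\eta|^2-C\big)\|w\|^2 .$$

For small $\delta$ this is at least $c(\|w\|_1^2+V\|w\|^2)$. The Lax–Milgram lemma gives the inverse and the last two terms of (8). Elliptic regularity gives the first term. The same argument applies to $\mathcal G$ and $\mathcal G^\dagger$, since ${\rm Re}\langle w,(L+\mu)w\rangle\ge\frac12(\|A_qw\|^2+\mu\|w\|^2)$.

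For (10), let $\nabla^s$ be any product of $s$ derivatives projected onto $\mathcal H_2$. Two projected derivatives commute up to a smooth matrix, so

$$\|[H_{22},\nabla^s]w\|\le C\big(\|w\|_s+V\|w\|_{s-1}\big).$$

Applying (8) to $\nabla^sw$ and inducting on $s$ proves (10).

By ellipticity and periodicity, $s_j(A_q^+)$ and $s_j(Q)$ are at most $Cj^{-1/2}$. The operator $A_q^+$ gains one derivative, and $A_q^+A_q^\dagger$ is bounded on $L^2$. Thus $\mathcal E:L^2\to H^1$ has $s_j\le Cj^{-1/2}$. The same bound holds for $|\eta|\mathcal E$ on $L^2$, because $\bar\eta=A_q^\dagger-A_p^\dagger$ gives

$$\bar\eta\,\mathcal E=(A_q^+A_q^\dagger)Q-A_q^+(1-\pi_p).$$

Together these prove the claim for $\mathcal E:L^2\to\mathcal X$.

Next, $A_qv_p=\eta v_p$ implies $\bar\eta^s\langle v_p,f\rangle=\langle v_p,(A_q^\dagger)^sf\rangle$, which proves the second part of (9). We also have

$$\|(A_q^\dagger)^sv_p\|=\|(A_p^\dagger+\bar\eta)^sv_p\|\le C\langle\eta\rangle^s,$$

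so $\|(A_q^\dagger)^s\pi_pf\|\le C\|f\|_s$. Now $A_p^\dagger Qf=(1-\pi_p)f$. The operator $A_p^\dagger$ is bounded below and commutes with $A_q^\dagger$. Therefore $\|(A_q^\dagger)^sQf\|\le C\|f\|_s$, and ellipticity gives $\|Qf\|_s\le C\|f\|_s$. Applying $A_q^+$ proves the first part of (9). ∎

In particular,

$$s_j(Z)\le\frac{C}{V+j},\qquad s_j(\mathcal G)\le\frac{C}{\mu+j},\qquad \|B'Z\|\le\frac{C}{\sqrt V},\qquad \|\mathcal GB'\|\le\frac{C}{\sqrt\mu}.\tag{11}$$

### 3.2 The effective energy

Eliminating $\mathcal H_2$ leaves the operator $L+P$, where $P=u-B'ZB$. By (7) and (11),

$$\|Pw\|\le\|u\|_\infty\|w\|+CV^{-1/2}\|w\|_* .\tag{12}$$

There is thus a fixed $r_0>0$ such that $\mathcal EP$ and $\mathcal GP$ have norm at most $1/2$ on $\mathcal X$ whenever $\|u\|_\infty\le r_0$.

Following the Feshbach–Grushin method [20], we define

$$w=(1+\mathcal EP)^{-1}v_q,\qquad F=\langle v_p,Pw\rangle,\qquad \Psi(p,q)=w-ZBw .$$

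Since $Lw=-(1-\pi_p)Pw$, these satisfy

$$H(p,q)\Psi=F\,v_p/\|v_p\|^2 .\tag{13}$$

The effective energy $F$ is holomorphic in $u$. We write $F=F_0+F_1(u)+N(u)$ for its constant term, its linear term and the remainder.

**Lemma 2.** *For $\|u\|_\infty,\|u'\|_\infty\le r_0/2$,*

$$|F_0|\le CV^{-1}\langle\eta\rangle^{-3},\qquad |F_1(u)|\le C\|u\|_\infty,\tag{14}$$

$$|N(u)-N(u')|\le C\big(\|u\|_\infty+\|u'\|_\infty\big)\|u-u'\|_\infty .\tag{15}$$

*At $p=q-\gamma$, one has $\tau F_1(u)=(\omega u)_\gamma$. Here $\omega$ is a periodic function, depending on $q$ and $\gamma$, with*

$$\big|(\omega-|v_q|^2)_\xi\big|\le C\delta\langle\xi\rangle^{-3},\qquad \xi\in\Gamma.\tag{16}$$

*Proof.* We have $\|w\|_*\le C\langle\eta\rangle$, hence $\|w\|\le C$. By (12), $|F|\le C$ for $\|u\|_\infty\le r_0$. Cauchy's estimates then give (15) and the bound on $F_1$.

Now set $u=0$. Equations (7), (9) and (10) show that $\mathcal EP$ has norm at most $C\langle\eta\rangle V^{-1/2}\le C\delta$ on $H^7$. It follows that

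$$\|w-v_q\|_7\le C\delta,\qquad \|ZBw\|_6\le C\langle\eta\rangle/V,\qquad \|Pw\|_5\le C\langle\eta\rangle^2/V .$$

The last bound and (9) give the estimate of $F_0$. The first two give $\|\Psi(p,q)-v_q\|_3\le C\delta$.

The first variation of $P(1+\mathcal EP)^{-1}$ is

$$(1+P\mathcal E)^{-1}\,(u+B'ZuZB)\,(1+\mathcal EP)^{-1},$$

with all inverses taken at $u=0$. Taking adjoints exchanges $p$ and $q$, so

$$F_1(u)=\langle\Psi(q,p),u\,\Psi(p,q)\rangle .$$

By (2) and (4), $\Psi(q,q-\gamma)=\tau e_\gamma\Psi(q+\gamma,q)$. Hence $\tau F_1(u)=(\omega u)_\gamma$, where $\omega$ is the pointwise product $\Psi(q+\gamma,q)^\dagger\,\Psi(q-\gamma,q)$. Both factors are within $C\delta$ of $v_q$ in $H^3$, which is an algebra. This proves (16). ∎

### 3.3 A holomorphic determinant

The function $F$ is not holomorphic in the quasi-momentum, because it is built from orthogonal projectors. The next lemma repairs this using a Gaussian factor and a factor close to one.

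**Lemma 3.** *For $\|u\|_\infty<V^{-1/2}$, there is a function $h$, holomorphic in $u$ and with $|h|\le C\delta$, such that*

$$\mathcal F(p,q)=\nu\,e^{h}F,\qquad \nu=e^{(|p|^2+|q|^2)/2-\bar pq},\tag{17}$$

*is holomorphic in $(\bar p,q)$ and invariant under $(p,q)\to(p+\gamma,q+\gamma)$. If $u$ is real, then $\mathcal F(q,q)$ is real.*

*Proof. Size of $h$.* On $\mathcal X$, write

$$(1+\mathcal EP)(1+\mathcal GP)^{-1}=1+K,\qquad K=(\mathcal E-\mathcal G)P(1+\mathcal GP)^{-1}.$$

From $\mathcal EL=1-\pi_q$ we get $\mathcal E-\mathcal G=(\mu\mathcal E-\pi_q)\mathcal G$. By Lemma 1, the first factor has singular values at most $C\mu j^{-1/2}$ as a map $L^2\to\mathcal X$. The map $B:\mathcal X\to L^2$ has norm at most $C$. Using (11),

$$\|K\|_{\rm tr}\le C\mu\sum_{j\ge1}\frac1{\sqrt j}\left[\frac{\|u\|_\infty}{\mu+j}+\frac{\mu^{-1/2}}{V+j}\right]\le C\sqrt\mu\,\big(\|u\|_\infty+V^{-1/2}\big)\le C\delta .$$

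We define $h={\rm tr}\log(1+K)$.

*Holomorphy.* The operator $L$ has kernel $\mathbb Cv_q$ and range $v_p^\perp$. For any rank-one operator $X=|x\rangle\langle y|$ with $\langle v_p,Xv_q\rangle\ne0$, the inverse $\mathcal G_X=(L+X)^{-1}$ therefore exists. Consider

$$\mathcal F_X=\nu\,\langle v_p,Xv_q\rangle\,\det\Big\{\big[1+\mathcal G_X(P-X)\big](1+\mathcal GP)^{-1}\Big\}.$$

The determinant exists because $\mathcal G_X-\mathcal G=\mathcal G_X(\mu-X)\mathcal G$ is trace class from $L^2$ to $\mathcal X$. For fixed $X$, all the operators are holomorphic in $(\bar p,q)$. So is the prefactor, which equals $e^{-\bar pq}\langle e^\phi\theta_p,Xe^\phi\theta_q\rangle$.

The value of $\mathcal F_X$ does not depend on $X$. Indeed, $\mathcal G_Xx=v_q/\langle y,v_q\rangle$ and $\langle y|\mathcal G_X=\langle v_p|/\langle v_p,x\rangle$. For another choice $X'$, a $2\times2$ determinant then gives

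$$\det\big[1+\mathcal G_X(X'-X)\big]=\langle v_p,X'v_q\rangle\big/\langle v_p,Xv_q\rangle .$$

Since $1+\mathcal G_X(P-X)=[1+\mathcal G_X(X'-X)][1+\mathcal G_{X'}(P-X')]$, we obtain $\mathcal F_X=\mathcal F_{X'}$. These local expressions thus define one holomorphic function.

To evaluate it at a given point, take $X=|v_p\rangle\langle v_q|/(\|v_p\|^2\|v_q\|^2)$. Then $\langle v_p,Xv_q\rangle=1$ and $\mathcal G_X=\mathcal E+|v_q\rangle\langle v_p|$. This gives

$$1+\mathcal G_X(P-X)=(1+\mathcal EP)\big(1+|w\rangle\lambda\big),\qquad \lambda=\langle v_p|P-\langle v_q|/\|v_q\|^2 .$$

As $w-v_q$ is orthogonal to $v_q$, the last factor has determinant $1+\lambda(w)=F$. Hence $\mathcal F_X=\nu e^hF$.

*Periodicity.* A lattice translation of $(p,q)$ conjugates all the operators by a plane wave, so $h$ is unchanged. By (4), it multiplies $F$ and $\nu^{-1}=e^{-(|p|^2+|q|^2)/2}\langle\theta_p,\theta_q\rangle$ by the same phase.

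*Reality.* For $p=q$ and real $u$, the operators $P$, $\mathcal E$ and $\mathcal G$ are bounded and self-adjoint on $L^2$. So are $P(1+\mathcal EP)^{-1}$ and $Y=P(1+\mathcal GP)^{-1}$. The first fact makes $F$ real. The second makes $e^h=\det[1+(\mathcal E-\mathcal G)Y]$ real, since conjugation only reverses the order of the two factors. ∎

## 4 Implementation: tuning the scalar potential

We now choose $u$ so that the low Fourier coefficients of $\mathcal F$ vanish exactly. Holomorphy then forces all the other coefficients to be small.

### 4.1 One condition for each harmonic

By Lemma 3, $\mathcal F$ has a convergent expansion

$$\mathcal F=\sum_{\gamma\in\Gamma}\mathcal F_\gamma\,e^{\bar\gamma q-\gamma\bar p},\qquad \mathcal F_\gamma={\rm avg}_q\big[e^{\gamma\bar p-\bar\gamma q}\mathcal F(p,q)\big]_{p=q-\eta}.\tag{18}$$

The second formula holds for every $\eta$ with $|\eta|<\sqrt\mu$.

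For $|\gamma|\le R$ we choose $\eta=\gamma$. At that point, (4) and (17) give $e^{\gamma\bar p-\bar\gamma q}\nu=\sigma_\gamma e^{-|\gamma|^2/2}\tau$. Therefore

$$\mathcal F_\gamma=\sigma_\gamma e^{-|\gamma|^2/2}f_\gamma(u),\qquad f_\gamma(u)={\rm avg}_q\big[\tau e^hF\big]_{p=q-\gamma}.\tag{19}$$

For real $u$, Lemma 3 gives $\mathcal F_{-\gamma}=\overline{\mathcal F_\gamma}$, and so $f_{-\gamma}=\overline{f_\gamma}$. This symmetry is what allows a real potential to satisfy all the conditions $f_\gamma=0$.

Using (5) and Lemma 2, we split $f_\gamma(u)=(\rho u)_\gamma+r_\gamma(u)$, where

$$r_\gamma(u)={\rm avg}_q\Big[\tau F_0+\big((\omega-|v_q|^2)u\big)_\gamma+\tau N(u)+(e^h-1)\tau F\Big].\tag{20}$$

### 4.2 Solving the conditions

We work in the ball $\|u\|_A\le K_0/V$. The constant $K_0\ge1$ is fixed below, and we require $K_0\delta\le1$. For a quantity $x(p,q)$, write

$$\|x\|_\Sigma=\sum_{|\gamma|\le R}\ \sup_q|x(q-\gamma,q)| .$$

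The sum has at most $CR^2\le C\delta^2V$ terms. We estimate the four terms of (20) in this norm.

- Since $\langle\gamma\rangle^{-3}$ is summable on $\Gamma$, (14) gives $\|F_0\|_\Sigma\le C/V$.
- By (16), the second term is linear in $u$ with norm at most $C\delta$. As $v_q$ is uniformly smooth, the same estimate shows that $\|F_1(u)\|_\Sigma\le C\|u\|_A$.
- By (15), $N$ has Lipschitz constant at most $CR^2K_0/V\le C\delta$. Consequently $F$ has Lipschitz constant at most $C$, and $\|F\|_\Sigma\le CK_0/V$.
- We have $|e^h-1|\le C\delta$. Cauchy's estimate on the ball $\|u\|_\infty<V^{-1/2}$ bounds the Lipschitz constant of $e^h$ by $C\delta\sqrt V$. The last term therefore has Lipschitz constant at most $C\delta(1+K_0V^{-1/2})\le C\delta$.

In the $\ell^1$ norm over $|\gamma|\le R$, we conclude that

$$\|r(0)\|\le C/V,\qquad \|r(u)-r(u')\|\le C\delta\,\|u-u'\|_A .\tag{21}$$

It remains to invert the matrix $T=(\rho_{\gamma-\gamma'})_{|\gamma|,|\gamma'|\le R}$. It is a compression of multiplication by $\rho$, so $T\ge\min\rho$. Its iterated commutators with ${\rm Re}\,\gamma$ or ${\rm Im}\,\gamma$ are compressions of derivatives of $\rho$, and are bounded independently of $R$.

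The identity $[x,T^{-1}]=-T^{-1}[x,T]T^{-1}$ then bounds the third commutators of $T^{-1}$. It follows that $|(T^{-1})_{\gamma\gamma'}|\le C\langle\gamma-\gamma'\rangle^{-3}$. Thus $T^{-1}$ is bounded on $\ell^1$, uniformly in $R$.

The conditions $f_\gamma=0$ for $|\gamma|\le R$ now take the form

$$u_<=-T^{-1}\big[\rho u_>+r(u_>+u_<)\big]_{|\gamma|\le R}.\tag{22}$$

The right-hand side maps real functions to real functions. By (21), its norm is at most $(C_1+C_1\delta K_0)/V$ and its Lipschitz constant is at most $C_1\delta$. The constant $C_1$ does not depend on $K_0$ or $\delta$.

Choose $K_0=2C_1+2$, and then $\delta\le1/K_0$. The map (22) is then a contraction of the real ball $\|u_<\|_A\le(K_0-1)/V$ into itself. Its fixed point is the required potential, and iterating (22) converges to it geometrically.

### 4.3 Returning to real quasi-momenta

For this potential, $\mathcal F_\gamma=0$ whenever $|\gamma|\le R$. Lemma 2 gives $|F|\le C/V$ throughout the complex domain, and $|\nu|=e^{|\eta|^2/2}$.

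For $|\gamma|>R$, we take $\eta=R\gamma/|\gamma|$ in (18) and find

$$|\mathcal F_\gamma|\le CV^{-1}e^{R^2/2-R|\gamma|}.$$

The annulus $R+n<|\gamma|\le R+n+1$ contains at most $C(R+n+1)$ lattice points. Summing (18) at $p=q$, where $\nu=1$, therefore gives

$$|F(q,q)|\le C|\mathcal F(q,q)|\le C\,(R/V)\,e^{-R^2/2}.\tag{23}$$

We have $\|\Psi\|\ge\|w\|\ge\|v_q\|$. By (13), the self-adjoint operator $H(q,q)$ thus has an eigenvalue of modulus at most $C|F(q,q)|$.

To identify this eigenvalue, write $\psi=\psi_1+\psi_2$ with $\psi_i\in\mathcal H_i$. We use $H_{22}\ge gV/2$, the bound $\|B\psi_1\|\le C(\|A_q\psi_1\|+\|\psi_1\|)$, and the Cauchy–Schwarz inequality. They give

$$\langle\psi,H\psi\rangle\ge\Big(1-\frac CV\Big)\|A_q\psi_1\|^2-\frac CV\|\psi_1\|^2+\frac{gV}4\|\psi_2\|^2 .$$

For $\psi\perp v_q$, the right-hand side is at least $(\Delta_0-C/V)\|\psi\|^2$. The min–max principle yields $E_2\ge\Delta_0-C/V$. The small eigenvalue is therefore $E_1$, which proves (6).

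At $p=q$, both $\|\mathcal EB'\|$ and $\|Bw\|$ are bounded, while $\|Z\|$ and $\|u\|_\infty$ are at most $C/V$. Hence $\|\Psi-v_q\|\le C/V$. By (13), (23) and the gap, $\Psi$ also lies within $C/V$ of the lowest eigenspace. The two projectors are thus within $C/V$ of each other.

Line bundles whose projectors differ by less than one in norm are isomorphic. Multiplication by $e^{\phi}$ identifies the lowest Landau level with the AC band, so the Chern numbers agree. This completes the proof of Theorem 1. ∎

### 4.4 The limit on flatness

We finally prove Theorem 2, using a simpler determinant. Subtract the constant $\min E_1$ from $\mathcal V$. Then $H(q,q)\ge0$ and $0\le E_1\le W$, and the potential is bounded by some $V'$ with $1\le V'\le CV$.

After diagonalizing the $S_a$, the kinetic operator is diagonal with eigenvalues $(\bar p+\bar\xi)(q+\xi)$. Here $\xi$ runs over $N_s$ translates of $\Gamma$.

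Fix $q_*$ with $|q_*+\xi|\ge d>0$ for all $\xi$. Choose $\eta_*\in\Gamma$ with $4V'/d\le|\eta_*|\le CV$, and set $p_*=q_*-\eta_*$. At $(p_*,q_*)$, both factors of each kinetic eigenvalue have modulus at least $d$, and one has modulus at least $|\eta_*|/2$. All these eigenvalues therefore have modulus at least $2V'$.

At most $Ct$ of them have modulus below $t$, because one factor must then be below $\sqrt t$. A Neumann series shows that $H(p_*,q_*)$ is invertible, with $s_j(H^{-1})\le C/j$.

Now set $\mu=9|\eta_*|^2+4V'\le CV^2$. For $|q-p|\le3|\eta_*|$,

$${\rm Re}\big[(\bar p+\bar\xi)(q+\xi)\big]+\mu\ge\tfrac12\big(|q+\xi|^2+\mu\big).$$

The inverses of $H+\mu$ and $H+2\mu$ thus exist, with $s_j\le C/(\mu+j)$. The function

$$D=\det\big[1-\mu^2(H+\mu)^{-2}\big]$$

is holomorphic in $(\bar p,q)$ and satisfies $|D|\le e^{C\mu}$.

For $p=q$, all its factors lie in $[0,1]$, and the first is at most $2W/\mu$. Hence $|D(q,q)|\le W$. At $(p_*,q_*)$, on the other hand,

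$$|D|^{-1}=\big|\det\big[1+\mu^2H^{-1}(H+2\mu)^{-1}\big]\big|\le\prod_{j\ge1}\big(1+C\mu^2/j^2\big)\le e^{C\mu}.$$

Put $q_0=(p_*+q_*)/2$ and restrict $D$ to the complex line

$$q=q_0+\zeta\eta_*/2,\qquad \bar p=\bar q_0-\zeta\bar\eta_*/2 .$$

On this line, $q-p=\eta_*{\rm Re}\,\zeta$, and $\zeta=1$ corresponds to $(p_*,q_*)$. Hadamard's three-lines theorem on $0\le{\rm Re}\,\zeta\le2$ gives $e^{-C\mu}\le W^{1/2}e^{C\mu/2}$. Therefore $W\ge e^{-CV^2}$. ∎

## 5 Discussion

We have shown that non-adiabatic effects do not impose a power-law limit on the flatness of a flux lattice. A correction of order $1/V$ to the AC potential brings the width down to $e^{-cV}$, without additional internal states. The Bloch functions stay within $O(1/V)$ of the AC functions.

For the thermal measurement described in [1], a Boltzmann distribution populates this band uniformly up to a factor $e^{W/k_BT}$. The useful window $W\ll k_BT\ll\Delta_0$ is therefore exponentially wide. The theorem also covers continuum models of twisted semiconductors whose layer pseudospin satisfies assumptions 1–3, provided the scalar potential can be engineered.

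The result has several limitations. We have not computed $\delta$ and $V_0$, so we make no numerical prediction at present experimental depths. The potential must be finely tuned, since an error $\varepsilon$ in sup norm can add up to $2\varepsilon$ to the width. Its harmonics must also be optically resolvable, which requires a period of order $R$ wavelengths.

Dark-state lattices whose dressed states become degenerate at isolated points [9,11] lie outside our assumptions. So do cells with several flux quanta, for which $F$ becomes a matrix. Finally, Theorems 1 and 2 place the largest achievable value of $\log(1/W)$ between $cV$ and $CV^2$. The optimal exponent remains open.

## References

1. N. Goldman, N. R. Cooper and J. Dalibard, *Preparing and probing Chern bands with cold atoms*, arXiv:1507.07805.
2. N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011).
3. N. R. Cooper and J. Dalibard, EPL **95**, 66004 (2011).
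4. N. R. Cooper and R. Moessner, Phys. Rev. Lett. **109**, 215302 (2012).
5. N. R. Cooper and J. Dalibard, Phys. Rev. Lett. **110**, 185301 (2013).
6. Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).
7. B. A. Dubrovin and S. P. Novikov, Sov. Phys. JETP **52**, 511 (1980).
8. J. Shi, N. Morales-Durán, E. Khalaf and A. H. MacDonald, *Adiabatic approximation and Aharonov-Casher bands in twisted homobilayer TMDs*, arXiv:2404.13455.
9. S. Nascimbene and J. Dalibard, *Emergence of a Landau level structure in dark optical lattices*, arXiv:2412.15038.
10. O. E. Sommer and N. R. Cooper, *Ideal optical flux lattices*, arXiv:2509.01481.
11. D. Burba, D. Borodinas and G. Juzeliūnas, *Aharonov-Casher Chern bands for ultracold dark state atoms*, arXiv:2606.00207.
12. Y.-H. Du, *Controlled theory of skyrmion Chern bands in moiré quantum materials: quantum geometry and collective dynamics*, arXiv:2602.15016.
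13. K. Iyer, C. Mora and D. Guerci, *Higher-winding fractionalization*, arXiv:2609.00139.
14. S. Becker and M. Yang, *Twisted TMDs in the small-angle limit: exponentially flat and trivial bands*, arXiv:2401.06078.
15. L. E. Thomas, Commun. Math. Phys. **33**, 335 (1973).
16. C. H. Lee, D. P. Arovas and R. Thomale, *Band flatness optimization through complex analysis*, arXiv:1511.03295.
17. I. M. Krichever, *Spectral theory of two-dimensional periodic operators and its applications*, Russian Math. Surveys **44**(2), 145 (1989).
18. J. Feldman, H. Knörrer and E. Trubowitz, *Riemann Surfaces of Infinite Genus* (AMS, 2003).
19. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
20. J. Sjöstrand and M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier **57**, 2095 (2007).
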